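# The global dimension of real multiparameter persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2^{\aleph_0}=\aleph_\alpha$. We prove that, over any field, the category of $\mathbb R^n$-indexed persistence modules has global dimension $n+1+\min\{\alpha,\lfloor n/2\rfloor\}$, and that a bounded polyhedral interval module attains this value. This answers a question of Bubenik and Milićević and corrects the published value $n+1$. For $n\ge4$ the value is independent of ZFC. We also find the largest projective dimension of a flat module, and we compute the projective, flat and injective dimension of every two-parameter interval module.

## 1. Introduction

Fix a field $k$ and give $\mathbb R^n$ the product order. A *module* is a functor from $\mathbb R^n$ to $k$-vector spaces. Equivalently, it is an $\mathbb R^n$-graded module over $A=k[\mathbb R^n_{\ge0}]$, the ring of polynomials in $x_1,\dots,x_n$ with nonnegative real exponents. We write pd, fd and id for projective, flat and injective dimension in this category. Flatness refers to the graded tensor product $\otimes_A$.

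A set $I\subseteq\mathbb R^n$ is *convex* if $a\le b\le c$ and $a,c\in I$ imply $b\in I$. The module $k[I]$ is then $k$ on $I$ and zero elsewhere, with identity maps inside $I$. An *interval* is a nonempty convex set that is connected as a poset. We write ${\uparrow}S$ for the upset generated by a point or set $S$.

### Previous results

Bubenik and Milićević [BM, Theorem 1.2] determined which one-parameter interval modules are projective, flat or injective. They gave sufficient conditions for several parameters [BM, §6] and asked whether the global dimension is finite [BM, §7.1]. Projective modules over any poset are free [HL]. Flat modules are studied further in [HP] over $\mathbb Z^n$ and in [CG] over preordered groups.

Geist and Miller [GM, Corollary 2.10 and Theorem 3.6] state that the ring $A$ has weak dimension $n$ and global dimension $n+1$. This would give $\operatorname{pd}M\le n+1$ for every persistence module. Their lower bounds hold, but the bound $\operatorname{pd}M\le n+1$ fails for every $n\ge2$. Section 8 locates the gap.

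Two older results are relevant. Osofsky's cardinality estimates [O2] bound the difference between global and weak dimension by $\alpha+1$ when $\alpha$ is finite. Balcerzyk [Ba] proved that the ordered set $\mathbb R$ has Hochschild–Mitchell dimension $3$. This is a statement about the indicator module of the closed half-plane $\{x\le y\}\subset\mathbb R^{\rm op}\times\mathbb R$, so it anticipates the case $p=3$ of Theorem B and the failure of $n+1$ in the plane. With Mitchell's inequalities [Mi], it bounds the global dimension by $3n$.

### Results

Write $2^{\aleph_0}=\aleph_\alpha$ and
$$s_n=\min\{\alpha,\lfloor n/2\rfloor\}.$$
Let $T=\{(x,y):x,y\ge0,\ x+y<1\}$, and put $J_{2r}=T^r$ and $J_{2r+1}=T^r\times[0,1]$.

**Theorem A.** *For every $n\ge1$, the category of modules over $\mathbb R^n$ has global dimension*
$$n+1+s_n .$$
*The interval module $k[J_n]$ has exactly this projective dimension.*

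The global dimension is thus $2,4,5$ for $n=1,2,3$. For $n\ge4$ it equals $n+2$ if and only if the continuum hypothesis holds. For example, $k[T\times T]$ has projective dimension $6$ if the continuum hypothesis holds and $7$ if it fails.

The next theorem extends [BM, Theorem 1.2] to two parameters and to all homological degrees, with no tameness assumption. Call an upset $U\subseteq\mathbb R^2$ a *staircase* if $U\cap{\uparrow}(a\wedge b)$ is finitely generated for all $a,b\in U$. Set $p(\emptyset)=-1$, and for $U\neq\emptyset$ set
$$
p(U)=\begin{cases}
0&\text{if $U$ has a least element,}\\
1&\text{if $U$ is a staircase with no least element,}\\
2&\text{if $U$ is not a staircase and has at most countably many minimal elements,}\\
3&\text{if $U$ has uncountably many minimal elements.}
\end{cases}
$$

**Theorem B.** *Let $I\subseteq\mathbb R^2$ be any interval, and consider the upsets $\Phi={\uparrow}I$ and $\Psi=\Phi\setminus I$. Then*
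$$\operatorname{pd}k[I]=\max\{p(\Phi),\,p(\Psi)+1\}.$$
*The flat dimension of $k[I]$ is $0$ if $I$ is a product of upsets of $\mathbb R$, is $2$ if $I\cap{\uparrow}a$ is bounded for some $a\in I$, and is $1$ otherwise. Finally, $\operatorname{id}k[I]=\operatorname{fd}k[-I]$.*

For example, $[0,\infty)^2$, $(0,\infty)^2$, $[0,1)^2$, the closed triangle $\overline T$, and $T$ give projective dimensions $0,1,2,3,4$.

Bubenik and Milićević showed that flat modules need not be projective. We determine how far from projective they can be.

**Theorem C.** *The largest projective dimension of a flat module over $\mathbb R^n$ is $1+s_n$.*

To my knowledge, Theorems A and C for $n\ge2$ and the projective dimension formula in Theorem B are new. The statements on flat and injective dimension are elementary, and I claim no novelty for them. The idea that a homological dimension can detect the size of the continuum is due to Osofsky [O1].

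## 2. Preliminaries

"Countable" includes finite, and $[n]=\{1,\dots,n\}$. Hom and Ext refer to maps of degree zero.

A *free* module is a direct sum of modules $k[{\uparrow}a]$, and $\operatorname{Hom}(k[{\uparrow}a],N)=N_a$. A *cyclic* module is one generated by a homogeneous element. It has the form $k[{\uparrow}a\setminus V]$ for an upset $V\subseteq{\uparrow}a$. The external product $(X\boxtimes Y)_{(a,b)}=X_a\otimes_kY_b$ is exact in each variable and satisfies $k[I]\boxtimes k[I']=k[I\times I']$.

We use three standard facts.

**(F1)** $\operatorname{pd}(M/M')\le\max\{\operatorname{pd}M,\operatorname{pd}M'+1\}$.

**(F2)** (Auslander's lemma [Au]; see [Mi] for functor categories.) Suppose $M$ is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have $\operatorname{pd}\le d$. Then $\operatorname{pd}M\le d$. Consequently, if a class of modules is closed under quotients and every nonzero member has a nonzero submodule with $\operatorname{pd}\le d$, then every member has $\operatorname{pd}\le d$.

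**(F3)** Write $X\perp N$ if $\operatorname{Ext}^j(X,N)=0$ for all $j\ge0$. This holds if $X$ has a free resolution whose generators all lie in degrees where $N$ vanishes. If $0\to X_d\to\dots\to X_0\to M\to0$ is exact and $X_i\perp N$ for $i<d$, then
$$\operatorname{Ext}^{d+j}(M,N)\cong\operatorname{Ext}^j(X_d,N)\qquad(j\ge0).$$

The next lemma combines Hilbert's syzygy theorem with the argument of [O2].

**Lemma 2.1.** *Let $U\subseteq\mathbb R^n$ be an upset. If $U$ is finitely generated, then $\operatorname{pd}k[U]\le n-1$. If $U$ is generated by at most $\aleph_m$ points, with $m$ finite, then $\operatorname{pd}k[U]\le n+m$.*

*Proof.* The first claim is clear for $n=1$. For $n>1$, let $c_1<\dots<c_l$ be the last coordinates of the generators. Let $U_j$ be generated by those generators with last coordinate at most $c_j$, and put $U_0=\emptyset$. Let $V_j$ be the projection of $U_j$ to $\mathbb R^{n-1}$. Then
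$$k[U_j]/k[U_{j-1}]=k[V_j\setminus V_{j-1}]\boxtimes k[c_j,\infty).$$
This has $\operatorname{pd}\le n-1$ by induction and (F1). Apply (F2).

For the second claim, list the generators as $(a_\gamma)_{\gamma<\omega_m}$ and put $U_\beta={\uparrow}\{a_\gamma:\gamma<\beta\}$. For $\beta<\omega_m$ we have $\operatorname{pd}k[U_\beta]\le n+m-1$, by the first claim if $m=0$ and by induction on $m$ otherwise. Apply (F1) and (F2). ∎

**Lemma 2.2.** *Every module has flat dimension at most $n$. For a nonempty convex set $I$, we have $\operatorname{fd}k[I]=n$ if and only if $I\cap{\uparrow}a$ is bounded for some $a\in I$. Moreover, $\operatorname{id}k[I]=\operatorname{fd}k[-I]$.*

*Proof.* For $\sigma\subseteq[n]$ and $\varepsilon\in\mathbb R_{>0}^\sigma$, the module $A_{\sigma,\varepsilon}=A/(x_i^{\varepsilon_i}:i\in\sigma)$ has a Koszul resolution of length $|\sigma|$. We claim that if $\operatorname{Tor}_j(M,-)$ vanishes on all these modules, then it vanishes identically.

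If $V\subseteq{\uparrow}a$ is finitely generated, a finite grid cuts ${\uparrow}a\setminus V$ into boxes $\prod[b_i,c_i)$ with $c_i\le\infty$. So $k[{\uparrow}a\setminus V]$ has a finite filtration by translates of modules $A_{\sigma,\varepsilon}$. Directed colimits of these modules give all cyclic modules. Extensions then give all finitely generated modules, and directed colimits give all modules. This proves the claim.

Hence $\operatorname{fd}M\le n$, with equality if and only if some $\operatorname{Tor}_n(M,A_{[n],\varepsilon})$ is nonzero. Up to translation, this is the submodule of $M$ killed by all the $x_i^{\varepsilon_i}$. The second assertion follows.

Finally, the Matlis dual $M^\vee_a=\operatorname{Hom}_k(M_{-a},k)$ satisfies $\operatorname{Ext}^j(X,M^\vee)\cong\operatorname{Hom}_k(\operatorname{Tor}_j(X,M)_0,k)$. Thus $\operatorname{id}M^\vee=\operatorname{fd}M$, and $k[I]=k[-I]^\vee$. ∎

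Call a set *small* if it equals $U\setminus V$ for countably generated upsets $V\subseteq U$. Every upset of $\mathbb R$ is countably generated, so points of $\mathbb R$ are small. Products of small sets are small, since
$$(U\setminus V)\times(U'\setminus V')=(U\times U')\setminus\big((V\times U')\cup(U\times V')\big).$$

**Lemma 2.3.** *Let $S\subseteq\mathbb R^n$ be small.*

1. *$\operatorname{pd}k[S]\le n+1$.*
2. *Let $N=\bigoplus_tN_t$, with projections $\pi_t$. For each $\eta\in\operatorname{Ext}^j(k[S],N)$, the set $\{t:\pi_{t*}\eta\ne0\}$ is countable.*

*Proof.* Part 1 follows from Lemma 2.1 and (F1).

If $U$ is generated by $a_1,a_2,\dots$, then $k[U]$ has the Taylor resolution, with $j$-th term $\bigoplus_{|\tau|=j+1}k[{\uparrow}\bigvee_{i\in\tau}a_i]$. It is a resolution because in degree $b$ it is the chain complex of the full simplex on $\{i:a_i\le b\}$. Taking a mapping cone, we see that $k[S]$ has a resolution by countably generated free modules. A cocycle representing $\eta$ therefore takes values in countably many of the $N_t$. ∎

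## 3. Boxes and dimension zero

The case $n=1$ of the next proposition contains [BM, Theorem 1.2]. The proof uses telescopes and orthant resolutions as in [GM].

**Proposition 3.1.** *Let $B=I_1\times\dots\times I_n$ be a product of nonempty real intervals, exactly $d$ of which are bounded above. Let $\Theta_i={\uparrow}I_i\setminus I_i$ if $I_i$ is bounded above, and $\Theta_i=I_i$ otherwise. Put $\Theta=\prod\Theta_i$. Then*
$$\operatorname{fd}k[B]=d,\qquad \operatorname{pd}k[B]=\begin{cases}d&\text{if $\Theta$ has a least element,}\\ d+1&\text{otherwise,}\end{cases}$$
*and $\operatorname{id}k[B]$ is the number of $I_i$ that are bounded below. In particular, the simple module $k_t=k[\{t\}]$ has projective dimension $n+1$.*

*Proof.* Call a product of nonempty upsets of $\mathbb R$ an *orthant*. An orthant $O$ is generated by a sequence $c_0\ge c_1\ge\cdots$, which may start at any point of $O$. So $k[O]$ is a directed union of free modules and is flat. It has the telescope resolution
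$$0\to\bigoplus_jk[{\uparrow}c_j]\to\bigoplus_jk[{\uparrow}c_j]\to k[O]\to0.\tag{1}$$
If $O$ has no least element, every map $k[O]\to k[{\uparrow}c_j]$ is zero, so (1) does not split.

For $I_i$ bounded above, use the resolution $0\to k[\Theta_i]\to k[{\uparrow}I_i]\to k[I_i]\to0$. Taking external products gives a flat resolution of $k[B]$ of length $d$. Its last term is $k[\Theta]$, and its other terms are sums of modules $k[O]$ for orthants $O\supsetneq\Theta$. With (1), this gives the stated upper bounds on fd and pd.

A nonzero homogeneous element of $k[B]$ is killed by powers of the $d$ corresponding variables. The top Koszul homology on these powers is then nonzero, so $\operatorname{pd}k[B]\ge\operatorname{fd}k[B]\ge d$.

Suppose $\Theta$ has no least element. By (1), there is a module $N$ supported in $\Theta$ with $\operatorname{Ext}^1(k[\Theta],N)\ne0$. For $O\supsetneq\Theta$ we may choose all $c_j$ outside $\Theta$, so $k[O]\perp N$. By (F3), $\operatorname{Ext}^{d+1}(k[B],N)\ne0$.

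The injective dimension follows from Lemma 2.2. ∎

**Proposition 3.2.** *Let $I\subseteq\mathbb R^n$ be an interval. Then $k[I]$ is flat if and only if $I$ is a product of upsets of $\mathbb R$. It is injective if and only if $I$ is a product of downsets of $\mathbb R$. It is projective if and only if $I={\uparrow}a$ for some $a$.*

*Proof.* Suppose $k[I]$ is flat. Monomials act injectively on it, so $I$ is an upset. Let $a,b\in I$ be incomparable and put $c=a\wedge b$. The monomials $x^{a-c}$ and $x^{b-c}$ involve disjoint variables, so they form a regular sequence. Their first Koszul homology on $k[I]$ therefore vanishes. In degree $a\vee b$, this says that
$$k[I]_c\to k[I]_a\oplus k[I]_b\to k[I]_{a\vee b}$$
is exact, which forces $c\in I$. An upset closed under meets is the product of its coordinate projections. The remaining assertions follow from Proposition 3.1 and Lemma 2.2. ∎

## 4. The upper bound in Theorem A

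If $\alpha$ is finite, Lemma 2.1 and (F1) give $\operatorname{pd}\le n+1+\alpha$ for cyclic modules. By (F2) the same bound holds for all modules. It remains to prove the bound $n+1+\lfloor n/2\rfloor$.

The key fact is that countably many generators capture any upset up to codimension two.

**Lemma 4.1.** *Let $q\ge1$. Every upset $V\subseteq\mathbb R^q$ contains a countably generated upset $V'$ with the following property: if $a\le b$ lie in $V$ and differ in at least $q-1$ coordinates, then $b\in V'$.*

*Proof.* Let $V'$ be generated by the points of $V$ with at most one irrational coordinate. These points lie on countably many axis-parallel lines, and $V$ meets each such line in a countably generated upset of that line. So $V'$ is countably generated.

Given $a$ and $b$, choose a rational $c_i\in(a_i,b_i)$ whenever $a_i<b_i$, and put $c_i=a_i$ otherwise. Then $c\in V$ has at most one irrational coordinate, and $c\le b$. Hence $b\in V'$. ∎

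For an integer $r$, let $\mathcal W_r$ be the class of modules $M$ over $\mathbb R^n$ such that $M_a\to M_b$ is zero whenever $a\le b$ differ in more than $r$ coordinates. This class is closed under quotients. It contains only the zero module if $r<0$, and $\mathcal W_n$ contains every module. The following proposition therefore completes the upper bound.

**Proposition 4.2.** *If $r\ge0$ and $M\in\mathcal W_r$, then $\operatorname{pd}M\le n+1+\lfloor r/2\rfloor$.*

*Proof.* We use induction on $r$. By (F2), it suffices to find a nonzero submodule satisfying the bound in each nonzero $M\in\mathcal W_r$.

For a nonzero homogeneous $v\in M$, put
$$\sigma(v)=\{i:x_i^\varepsilon v\ne0\text{ for some }\varepsilon>0\}.$$
Choose $v$ so that $\sigma=\sigma(v)$ is minimal under inclusion. Every nonzero monomial multiple $w$ of $v$ has $\sigma(w)\subseteq\sigma$, and hence $\sigma(w)=\sigma$. We can therefore multiply $v$ successively by a positive power of each $x_i$, $i\in\sigma$, without reaching zero. Thus $|\sigma|\le r$.

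If $\sigma=\emptyset$, then $Av$ is simple and has projective dimension $n+1$. Otherwise, translate so that $v$ has degree $0$, and identify $\mathbb R^\sigma$ with a coordinate subspace of $\mathbb R^n$. Then $Av=k[\mathbb R^\sigma_{\ge0}\setminus V]$ for an upset $V$ of $\mathbb R^\sigma$ contained in $\mathbb R^\sigma_{\ge0}$. Choose $V'\subseteq V$ by applying Lemma 4.1 in $\mathbb R^\sigma$. We obtain an exact sequence of modules over $\mathbb R^n$:
$$0\to k[V\setminus V']\to k[\mathbb R^\sigma_{\ge0}\setminus V']\to Av\to0.$$

The support of the middle term is the product of a small subset of $\mathbb R^\sigma$ with a point. So the middle term has $\operatorname{pd}\le n+1$, by Lemma 2.3. By Lemma 4.1, the left term lies in $\mathcal W_{|\sigma|-2}\subseteq\mathcal W_{r-2}$. If $r\le1$ it is zero, and we are done. If $r\ge2$, it has $\operatorname{pd}\le n+\lfloor r/2\rfloor$ by induction, and (F1) gives the bound for $Av$. ∎

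## 5. The lower bound in Theorem A

A *line* in a Cartesian power $E^r$ is a subset obtained by fixing all coordinates but one. We need the following form of a theorem of Sierpiński and Kuratowski [Ku].

**Lemma 5.1.** *Let $r\ge1$ and $|E|\ge\aleph_r$. Suppose a countable set $Z_L\subseteq E^r$ is given for each line $L$. Then some $t\in E^r$ satisfies $t\notin Z_L$ for every line $L$ through $t$.*

*Proof.* For $r=1$ there is only one line, and $E$ is uncountable. For $r>1$, choose $E'\subseteq E$ of cardinality $\aleph_{r-1}$. The union of the sets $Z_{\{u\}\times E}$ over $u\in(E')^{r-1}$ has cardinality at most $\aleph_{r-1}$. Choose $e\in E$ that is not the last coordinate of any point in this union.

Every point of $(E')^{r-1}\times\{e\}$ now satisfies the condition in direction $r$. For the other directions, apply the induction hypothesis to this slice, using the intersections of the sets $Z_L$ with it. ∎

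**Proposition 5.2.** *If $r$ is an integer with $1\le r\le\alpha$, then $\operatorname{pd}k[T^r]\ge3r+1$.*

*Proof.* Put $n=2r$. The closed triangle $\overline T$ is small, because $\{x,y\ge0,\ x+y>1\}$ is generated by its rational points. The hypotenuse $E=\overline T\setminus T$ consists of maximal elements of $\overline T$, and $|E|\ge\aleph_r$. There is an exact sequence
$$0\to\bigoplus_{e\in E}k_e\to k[\overline T]\to k[T]\to0.$$
The $r$-th external power of this resolution is an exact sequence
$$0\to C_r\xrightarrow{\ \partial\ }C_{r-1}\to\dots\to C_0\to k[T^r]\to0.$$
Each $C_j$ is a direct sum of modules $k[S]$, where $S$ is a product, in some order, of $j$ points of $E$ and $r-j$ copies of $\overline T$. These sets are small, so $\operatorname{pd}C_j\le n+1$. Dimension shifting gives, for every module $N$,
$$\operatorname{Ext}^{n+1+r}(k[T^r],N)\cong\operatorname{coker}\Big(\operatorname{Ext}^{n+1}(C_{r-1},N)\xrightarrow{\ \partial^*\ }\operatorname{Ext}^{n+1}(C_r,N)\Big).\tag{2}$$

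The last two terms of the resolution are
$$C_r=\bigoplus_{t\in E^r}k_t,\qquad C_{r-1}=\bigoplus_Lk[S_L].$$
Here $L$ runs over the lines of $E^r$, and $S_L$ is obtained from $L$ by replacing its factor $E$ by $\overline T$. The map $\partial$ sends $k_t$, by signed inclusions, into the $r$ summands with $t\in L$.

By Proposition 3.1, for each $t\in E^r$ we can choose a module $N_t$ and a class
$$0\ne\xi_t\in\operatorname{Ext}^{n+1}(k_t,N_t).$$
Put $N=\bigoplus_tN_t$, with inclusions $\iota_t$ and projections $\pi_t$, and let
$$\xi=(\iota_{t*}\xi_t)_t\in\prod_t\operatorname{Ext}^{n+1}(k_t,N)=\operatorname{Ext}^{n+1}(C_r,N).$$

Suppose that $\xi=\partial^*\big((\eta_L)_L\big)$ with $\eta_L\in\operatorname{Ext}^{n+1}(k[S_L],N)$. Taking the $t$-component and applying $\pi_t$ gives
$$\xi_t=\sum_{L\ni t}\pm(\pi_{t*}\eta_L)|_{k_t}.\tag{3}$$
By Lemma 2.3, each set $Z_L=\{t:\pi_{t*}\eta_L\ne0\}$ is countable. Lemma 5.1 then provides a point $t$ at which every term on the right of (3) vanishes. This contradicts $\xi_t\ne0$. So the group (2) is nonzero. ∎

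To add the remaining parameters, we use a graded form of an inequality of Eilenberg, Rosenberg and Zelinsky [ERZ].

**Lemma 5.3.** *For nonzero modules $X$ over $\mathbb R^l$ and $Y$ over $\mathbb R^m$, we have $\operatorname{pd}(X\boxtimes Y)\ge\operatorname{pd}X+\operatorname{fd}Y$.*

*Proof.* Suppose $\operatorname{Ext}^i(X,N)\ne0$ and $\operatorname{Tor}_j(Y,Z)\ne0$. After translating $Z$, we may assume $\operatorname{Tor}_j(Y,Z)_0\ne0$. Define a module $H$ over $\mathbb R^{l+m}$ by $H_{(a,b)}=\operatorname{Hom}_k(Z_{-b},N_a)$.

Let $F$ and $G$ be free resolutions of $X$ and $Y$. Then $F\boxtimes G$ is a free resolution of $X\boxtimes Y$, and adjunction gives an isomorphism of complexes
$$\operatorname{Hom}(F\boxtimes G,H)\cong\operatorname{Hom}_k\big((G\otimes Z)_0,\operatorname{Hom}(F,N)\big).$$
Since $k$ is a field, the cohomology in degree $i+j$ has the nonzero summand $\operatorname{Hom}_k(\operatorname{Tor}_j(Y,Z)_0,\operatorname{Ext}^i(X,N))$. ∎

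**Proof of Theorem A.** Section 4 gives the upper bound. For $n=1$, Proposition 3.1 gives $\operatorname{pd}k[J_1]=2$.

Let $n\ge2$ and $s=s_n\ge1$. If $n=2s$, Proposition 5.2 gives the lower bound. Otherwise $J_n=T^s\times J_{n-2s}$. The second factor is bounded, so $\operatorname{fd}k[J_{n-2s}]=n-2s$ by Lemma 2.2. Proposition 5.2 and Lemma 5.3 give
$$\operatorname{pd}k[J_n]\ge(3s+1)+(n-2s)=n+1+s.\qquad∎$$

## 6. Flat modules: proof of Theorem C

An $n$-th syzygy of $k[J_n]$ is flat by Lemma 2.2. It has projective dimension $1+s_n$ by Theorem A.

Conversely, let $F$ be flat with $\operatorname{Ext}^j(F,N)\ne0$. We construct a nonzero $\operatorname{Ext}^{n+j}$ group. Theorem A then gives $j\le1+s_n$.

Choose an increasing bijection $\psi:\mathbb R\to(0,1)$ and apply it coordinatewise. Let $\Lambda$ be left Kan extension along $\psi:\mathbb R^n\to\mathbb R^n$:
$$(\Lambda M)_b=\operatorname*{colim}_{\psi(a)\le b}M_a.$$
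Each index set is directed or empty, so $\Lambda$ is exact. It preserves colimits and sends $k[{\uparrow}a]$ to $k[{\uparrow}\psi(a)]$. Flat modules are exactly the filtered colimits of finitely generated free modules [OR], so $F'=\Lambda F$ is flat.

Applying $\Lambda$ to a free resolution of $F$ gives a free resolution of $F'$ with all generators in $(0,1)^n$. Since $(\Lambda N)_{\psi(a)}=N_a$, it follows that
$$\operatorname{Ext}^j(F',\Lambda N)\cong\operatorname{Ext}^j(F,N)\neq0.$$
Also, $\Lambda N$ vanishes outside $(0,\infty)^n$.

Write $M\langle u\rangle_a=M_{a-u}$, and let $e_\sigma$ be the indicator vector of $\sigma\subseteq[n]$. Tensor the Koszul complex on $x_1,\dots,x_n$ with the flat module $F'$. The result is a resolution of $Q=F'/(x_1,\dots,x_n)F'$ with $i$-th term $\bigoplus_{|\sigma|=i}F'\langle e_\sigma\rangle$.

The module $N'=(\Lambda N)\langle e_{[n]}\rangle$ vanishes outside $(1,\infty)^n$. If $\sigma\ne[n]$, every generator in the translated free resolution of $F'\langle e_\sigma\rangle$ has a coordinate less than $1$. So $F'\langle e_\sigma\rangle\perp N'$. By (F3),
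$$\operatorname{Ext}^{n+j}(Q,N')\cong\operatorname{Ext}^j(F',\Lambda N)\ne0.\qquad∎$$

## 7. Intervals in the plane: proof of Theorem B

In this section $n=2$. The assertions on fd and id follow from Lemma 2.2 and Proposition 3.2. For pd, we begin with upsets.

**Lemma 7.1.** *A nonempty upset $U$ satisfies $\operatorname{pd}k[U]\le1$ if and only if it is a staircase. Every staircase is countably generated.*

*Proof.* Let $U$ be a staircase, and let $O\supseteq U$ be the product of its two coordinate projections. Every point of $O$ is the meet of two points of $U$. Choose a sequence $c_0\ge c_1\ge\cdots$ generating $O$ in which consecutive terms differ in at most one coordinate. The upsets $V_j=U\cap{\uparrow}c_j$ are finitely generated and have union $U$. In particular, $U$ is countably generated.

By Lemma 2.1, $\operatorname{pd}k[V_0]\le1$. Suppose $c_{j+1}$ is obtained from $c_j$ by lowering its first coordinate $u$. Then $V_{j+1}\setminus V_j=V_{j+1}\cap\{x<u\}$. Cut this set along the vertical lines through the generators of $V_{j+1}$. This gives a finite filtration of $k[V_{j+1}\setminus V_j]$ by modules of the form $k\big[[v,v')\times[w,\infty)\big]$. These have projective dimension $1$ by Proposition 3.1. The other coordinate is symmetric. By (F2), $\operatorname{pd}k[U]\le1$.

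Conversely, suppose $\operatorname{pd}k[U]\le1$. Let $a,b\in U$ and $c=a\wedge b$. If $c\in U$, then $U\cap{\uparrow}c={\uparrow}c$. Otherwise we may write $a=c+(\varepsilon,0)$ and $b=c+(0,\delta)$ with $\varepsilon,\delta>0$. Put
$$M=k[\mathbb R^2]/k[U],\qquad \bar A=A/(x_1^\varepsilon,x_2^\delta).$$
By (F1) and Proposition 3.1, $M$ has a projective resolution $0\to P_2\to P_1\to P_0$. Hence $\operatorname{Tor}_2(M,\bar A)$ embeds in $P_2\otimes_A\bar A$, and so in a direct sum of translates of $\bar A$.

The annihilator of a nonzero homogeneous element of such a sum is a finite intersection of ideals $(x_1^{\varepsilon'},x_2^{\delta'})$. It is therefore generated by finitely many monomials.

By the Koszul resolution, $\operatorname{Tor}_2(M,\bar A)$ is a translate of the submodule of $M$ killed by $x_1^\varepsilon$ and $x_2^\delta$. This submodule contains the basis vector of $M_c$, whose annihilator is spanned by the monomials $x^u$ with $c+u\in U$. Thus $U\cap{\uparrow}c$ is finitely generated. ∎

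**Proposition 7.2.** *Every nonempty upset $U\subseteq\mathbb R^2$ satisfies $\operatorname{pd}k[U]=p(U)$.*

*Proof.* Proposition 3.2 and Lemma 7.1 settle the values $0$ and $1$, and give $\operatorname{pd}k[U]\ge2$ in the other cases.

Choose $U'\subseteq U$ as in Lemma 4.1 with $q=2$. Every point of $E=U\setminus U'$ is minimal in $U$. If $U$ has countably many minimal elements, it is therefore countably generated, and $\operatorname{pd}k[U]\le2$ by Lemma 2.1.

Suppose $U$ has uncountably many minimal elements. Those that lie in $U'$ are among its countably many generators, so $E$ is uncountable. The exact sequence
$$0\to k[U']\to k[U]\to\bigoplus_{t\in E}k_t\to0$$
gives $\operatorname{pd}k[U]\le3$. As in Proposition 5.2, choose $0\ne\xi_t\in\operatorname{Ext}^3(k_t,N_t)$, and form $N=\bigoplus N_t$ and $\xi=(\iota_{t*}\xi_t)_t$.

If $\operatorname{Ext}^3(k[U],N)=0$, then $\xi$ is the image of some $\eta\in\operatorname{Ext}^2(k[U'],N)$ under the connecting map. By Lemma 2.3, $\pi_{t*}\eta=0$ for some $t\in E$. Naturality gives $\pi_{t*}\xi=0$, and hence $\xi_t=0$. This contradiction shows that $\operatorname{pd}k[U]=3$. ∎

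**Lemma 7.3.** *If $I\subseteq\mathbb R^2$ is an interval and $N$ vanishes on $I$, then $k[{\uparrow}I]\perp N$.*

*Proof.* Let $S\subseteq I$ be finite, nonempty and connected as a poset. List its minimal elements as $a_1,\dots,a_l$, in order of increasing first coordinate.

For $i<l$, the upsets ${\uparrow}\{a_1,\dots,a_i\}$ and ${\uparrow}\{a_{i+1},\dots,a_l\}$ cover $S$, and each meets $S$. Since $S$ is connected, it meets their intersection, which is ${\uparrow}(a_i\vee a_{i+1})$. By convexity, $a_i\vee a_{i+1}\in I$.

The sequence
$$0\to\bigoplus_{i<l}k[{\uparrow}(a_i\vee a_{i+1})]\to\bigoplus_{i\le l}k[{\uparrow}a_i]\to k[{\uparrow}S]\to0$$
is exact, because in each degree of ${\uparrow}S$ it is the augmented chain complex of a path. All its generators lie in $I$, so $k[{\uparrow}S]\perp N$.

Since $I$ is connected, these sets $S$ form a directed family with union $I$. Directed colimits are exact, so the standard complex computing the derived colimit is a resolution
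$$\cdots\to\bigoplus_{S_0\subseteq S_1}k[{\uparrow}S_0]\to\bigoplus_{S_0}k[{\uparrow}S_0]\to k[{\uparrow}I]\to0.$$
Each direct sum $X$ in this resolution satisfies $X\perp N$. By dimension shifting, $k[{\uparrow}I]\perp N$. ∎

**Proof of Theorem B.** By convexity of $I$, the set $\Psi$ is an upset, and
$$0\to k[\Psi]\to k[\Phi]\to k[I]\to0\tag{4}$$
is exact. If $\Psi=\emptyset$, Proposition 7.2 gives the result. Otherwise, that proposition and (F1) give $\operatorname{pd}k[I]\le\max\{p(\Phi),p(\Psi)+1\}$.

Put $d=p(\Psi)=\operatorname{pd}k[\Psi]$. Choose a free resolution of $k[\Psi]$ supported in $\Psi$, and let $N$ be its $d$-th syzygy, with $N=k[\Psi]$ if $d=0$. Then $\operatorname{Ext}^d(k[\Psi],N)\ne0$. This is clear for $d=0$, and for $d>0$ vanishing would make the preceding syzygy projective.

Since $N$ vanishes on $I$, Lemma 7.3 and (F3) give $\operatorname{Ext}^{d+1}(k[I],N)\ne0$. Thus $\operatorname{pd}k[I]\ge p(\Psi)+1$. Finally, (4) gives
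$$p(\Phi)\le\max\{p(\Psi),\operatorname{pd}k[I]\}=\operatorname{pd}k[I].\qquad∎$$

## 8. The ungraded ring

The question in [BM, §7.1] can also be read as a question about ungraded $A$-modules, which is the setting of [GM]. In that reading the answer is negative.

**Proposition 8.1.** *For every $n\ge1$, the ungraded ring $A$ has infinite weak dimension, and hence infinite global dimension.*

*Proof.* Inverting the monomials gives the group algebra $k\Gamma$ of $\Gamma=(\mathbb R^n,+)$. For every $m$, this group contains a subgroup $H\cong\mathbb Z^m$. Since $k\Gamma$ is free over the Laurent polynomial ring $kH$,
$$\operatorname{Tor}^{k\Gamma}_m(k\Gamma\otimes_{kH}k,\,k)\cong\operatorname{Tor}^{kH}_m(k,k)\cong k.$$
Localization does not increase weak dimension, so the result follows. ∎

The upper bounds in [GM] rest on Lemma 2.6 of that paper (arXiv numbering). It treats the Koszul complexes on the elements $x_i^\varepsilon-y_i^\varepsilon$, for real $\varepsilon>0$, as a directed system. But $x^\varepsilon-y^\varepsilon$ divides $x^\delta-y^\delta$ only when $\delta/\varepsilon$ is an integer. So no member of the system dominates two members with incommensurable exponents, and the system is not directed. For graded modules, the weak dimension is still $n$ by Lemma 2.2, and the global dimension is given by Theorem A.
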